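\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\RSDM}{\mathrm{RSDM}}
\newcommand{\SDM}{\mathrm{SDM}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\begin{document}
\title{\bf Random Serial Dictatorship can be truthfully improved\\ when every object is acceptable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether the Random Serial Dictatorship Mechanism (RSDM) for the House Allocation problem can be improved for some agents, at no cost to any other, without giving up truthfulness. The question goes back to Zhou (1990). Erdil obtained such an improvement when agents may declare objects unacceptable, by recovering objects that RSDM wastes. We show that neither unacceptable objects nor waste is needed. With complete preference lists, RSDM is stochastically dominated by a symmetric, ex post Pareto optimal mechanism that is truthful in expectation in each of four settings: more agents than objects; more objects than agents; equal supply and demand when two objects have multiple copies; and equal numbers of agents and objects when ties are allowed. These results hold once the market has at least a small constant size. In the first setting our mechanism runs serial dictatorship twice, and under a logarithmic excess of demand it makes every agent strictly better off at almost every profile. We do not settle the case of strict lists with equally many agents and objects. There we prove that no truthful improvement can be confined to two agents, and that none can occur at a profile whose lists differ only in the position of one object.
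\end{abstract}

\noindent
{\bf Keywords:} House allocation problem; Random Serial Dictatorship; Stochastic dominance; Pareto optimal matching; Truthfulness

\section{Introduction}\label{sec:intro}
In the \emph{House Allocation problem} (HA), indivisible objects are to be given to agents who rank them privately. No agent receives more than one object, and no money changes hands. The standard solution is the \emph{Random Serial Dictatorship Mechanism} (RSDM) \cite{AS98}, in which the agents choose one at a time in a uniformly random order. It is truthful, it treats agents symmetrically, and it always returns a Pareto optimal matching.

Krysta, Manlove, Rastegari and Zhang \cite{KMRZ} extended RSDM to preference lists with ties. They proved that it approximates the size of a maximum matching within a factor of $\frac{e}{e-1}$, and that no symmetrisation of a truthful, non-bossy, Pareto optimal mechanism does better. Their results compare mechanisms by a single worst-case number. We consider the more demanding comparison that is made agent by agent and profile by profile.

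RSDM is known to be inefficient ex ante \cite{BM01}. Take four agents and three objects $a,c,d$. Two agents report $a\succ c\succ d$ and two report $a\succ d\succ c$. Each agent then receives his second choice with probability $\frac5{12}$ and his third choice with probability $\frac1{12}$. Agents of opposite types would gladly trade their chances of a third choice. No truthful mechanism that treats equals equally can remove all inefficiency of this kind \cite{Zho90,BM01}. But can \emph{some} of it be removed, with nobody made worse off at any profile? This question goes back to Zhou \cite{Zho90}; see also \cite{Erd14,BE25}.

Two partial answers are known. When agents may declare objects unacceptable, Erdil \cite{Erd14} showed that RSDM is dominated by a truthful mechanism. He also showed that in that model every truthful improvement must recover waste: a non-wasteful truthful mechanism cannot be dominated. When every agent is to receive an object and lists are strict, Basteck and Ehlers \cite{BE25} showed that RSDM is not dominated by any truthful mechanism that satisfies an additional axiom, bounded invariance.

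\paragraph{Contributions of this paper.}
Throughout, every object is acceptable to every agent. There are $n$ agents and $m$ objects, and the objects have $Q$ copies in total. We construct a symmetric, ex post Pareto optimal mechanism that is truthful in expectation and dominates RSDM in each of the following settings.
\begin{enumerate}
\item \emph{Excess demand} (Theorem~\ref{thm:lss}): $n>Q$ and $m\ge3$, with arbitrary numbers of copies. The mechanism needs only two runs of serial dictatorship. With one copy of each object, it strictly benefits every agent at all but a fraction $3n(5/6)^{n-m+2}$ of the profiles (Theorem~\ref{thm:generic}).
\item \emph{Multiple copies} (Theorem~\ref{thm:copies}): $n=Q$, two objects have at least two copies each, and the other objects have at least two copies in total. This covers the usual school choice model with exactly enough seats.
\item \emph{Surplus} (Theorem~\ref{thm:surplus}): one copy of each object and $m>n\ge5$.
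\item \emph{Ties} (Theorem~\ref{thm:ties}): one copy of each object and $m=n\ge6$, where lists may contain ties. Thus the extension of RSDM in \cite{KMRZ} is dominated even in a balanced market.
\end{enumerate}
In settings 1, 2 and 4, RSDM always allocates every copy of every object, so there is no waste to recover. To our knowledge these are the first truthful improvements of RSDM on an unrestricted domain of rankings that do not rely on waste.

We fall short of a complete answer, because the case $m=n$ with one copy of each object and strict lists remains open. For that case we prove two impossibility results that need no invariance axiom (Theorems~\ref{thm:oneobject} and~\ref{thm:twoagents}). They show that this case really does behave differently. In the example above, our mechanism halves the probability of a third choice, from $\frac1{12}$ to $\frac1{24}$. Now add a fourth object that everybody ranks last. RSDM distributes $a,c,d$ exactly as before, yet no truthful mechanism that is always at least as good as RSDM can improve on it at this profile.

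\paragraph{Discussion of technical contributions.}
Each of our mechanisms draws an order of the agents and runs serial dictatorship, which guarantees Pareto optimality. The distribution of the order depends on the reports, and such dependence normally destroys truthfulness. We control it by moving probability between orders in pairs or quadruples. The effects then cancel for all but one or two agents. For each remaining agent, the gain on a set of objects is bounded by a quantity that his own report cannot influence, and the bound is attained when he is truthful.

For the impossibility results we follow a hypothetical gain from one profile to another. An agent who gains on a set $S$ keeps that gain however he reorders $S$ and its complement. We use this freedom to reach an extremal profile at which the gains cannot be balanced.

\paragraph{Related work.}
Besides \cite{Erd14,BE25}, the closest results are the following. Abdulkadiro\u{g}lu, Pathak and Roth \cite{APR09} showed that, with outside options, no deterministic truthful mechanism dominates deferred acceptance under a fixed tie-breaking rule. Kesten and Kurino \cite{KK19} showed that this can fail without outside options. When all agents rank the objects identically and differ only in where their lists end, the Probabilistic Serial mechanism is truthful and dominates RSDM \cite{CM01,BM02}. Ben Zaquen and Holzman \cite{BH26} determined the market sizes for which truthfulness, ex post Pareto optimality and equal treatment characterise RSDM. Basteck and Ehlers \cite{BE26} study how much waste truthfulness forces.

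Two of our ingredients have precedents. The trades in Sections~\ref{sec:lss} and~\ref{sec:copies} are pairwise exchanges, which Shende and Purohit \cite{SP20} used to improve on the uniform lottery. The construction in Section~\ref{sec:ties} adapts to complete lists Erdil's idea of giving an agent a better chance of an object other than his first choice.

\paragraph{Organisation of the paper.}
Section~\ref{sec:defs} sets up the model and gives a test for truthful improvements. Section~\ref{sec:lss} treats excess demand, Section~\ref{sec:copies} multiple copies, and Section~\ref{sec:ties} surplus and ties. The impossibility results are in Section~\ref{sec:limits}, and Section~\ref{sec:conc} lists open problems.

\section{Definitions and preliminary observations}\label{sec:defs}
Let $N$ be a set of $n$ agents and $O$ a set of $m$ objects. Object $o$ has $q_o\ge1$ copies, which we call \emph{seats}, and $Q=\sum_o q_o$. Agent $i$ reports a \emph{preference list} $L(i)$ that ranks all of $O$, and he prefers every object to being unmatched. We write $o\succ_i o'$ for strict preference. Lists are strict unless we say that ties are allowed. A \emph{profile} is denoted by $L$, and $L(-i)$ denotes the lists of the agents other than $i$. A \emph{top set} of $L(i)$ is a non-empty set $S\subseteq O$ such that $o\succ_i o'$ for all $o\in S$ and $o'\notin S$.

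A \emph{matching} gives each agent at most one object, and gives each object $o$ to at most $q_o$ agents. A \emph{mechanism} $\phi$ maps profiles to lotteries over matchings. It is \emph{Pareto optimal} if it only ever returns Pareto optimal matchings. It is \emph{symmetric} if it commutes with renaming agents, and with renaming objects that have equally many seats. Let $\phi_i(L)(S)$ be the probability that $i$ receives an object of $S$.

We call $\phi$ \emph{truthful} if
\[
\phi_i(L)(S)\ \ge\ \phi_i(L'(i),L(-i))(S)
\]
for all $L$, $i$, $L'(i)$ and all top sets $S$ of $L(i)$. This is truthfulness in expectation for every utility function consistent with $L(i)$. It is the notion used in \cite{BM01,Erd14,BE25}, and it is weaker than the universal truthfulness of \cite{KMRZ}. We say that $\phi$ \emph{weakly dominates} $\psi$ if $\phi_i(L)(S)\ge\psi_i(L)(S)$ for all $L$, $i$ and all top sets $S$ of $L(i)$. It \emph{dominates} $\psi$ if, in addition, one of these inequalities is strict.

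Let $\sigma$ be an order of the agents. For strict lists, $\SDM_\sigma$ lets the agents choose in the order $\sigma$. The \emph{menu} of an agent is the set of objects that still have a free seat at his turn.

With ties we follow \cite{Sve94,KMRZ}. A matching is \emph{$\sigma$-optimal} if its vector of ranks, read in the order $\sigma$, is lexicographically best. Such matchings are Pareto optimal, and they all give each agent an object from the same indifference class. We let $\SDM_\sigma$ return the first $\sigma$-optimal matching in a fixed enumeration of all matchings. Domination does not depend on this convention. The menu of an agent consists of the objects that he receives in some matching that is lexicographically best for the agents before him.

In both cases the menu of $i$ does not depend on $L(i)$, and $i$ receives a best object of his menu whenever it is non-empty. RSDM runs $\SDM_\sigma$ for a uniformly random $\sigma$. Put $\varepsilon=1/n!$, and let $f_i(S;L(-i))$ be the fraction of orders in which the menu of $i$ meets $S$. The following is immediate.

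\begin{observation}\label{obs:menu}
For every $S\subseteq O$ we have $\RSDM_i(L)(S)\le f_i(S;L(-i))$, with equality if $S$ is a top set of $L(i)$. If in some order the menu of $i$ meets $S$ but $i$ receives an object outside $S$, then $\RSDM_i(L)(S)\le f_i(S;L(-i))-\varepsilon$.
\end{observation}

All our positive results use the next lemma.

\begin{lemma}\label{lem:test}
Let $\phi$ be a mechanism. Suppose that there are numbers $g_i(S;L(-i))\ge0$ such that, for all $L$, $i$ and non-empty $S\subseteq O$,
\begin{equation}\label{eq:test}
\phi_i(L)(S)\ \le\ f_i(S;L(-i))+g_i(S;L(-i)),
\end{equation}
with equality whenever $S$ is a top set of $L(i)$. Then $\phi$ is truthful and weakly dominates RSDM. If some $g_i(S;L(-i))$ is positive, then $\phi$ dominates RSDM.
\end{lemma}
\begin{proof}
The right-hand side of \eqref{eq:test} does not depend on the report of $i$, and truthful reporting attains it on each of his top sets. Hence $\phi$ is truthful. By Observation~\ref{obs:menu}, $\phi_i(L)(S)-\RSDM_i(L)(S)=g_i(S;L(-i))$ for every top set $S$. Every non-empty set is a top set of some list, so the remaining claims follow.
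\end{proof}

\begin{lemma}\label{lem:sym}
If a truthful Pareto optimal mechanism dominates RSDM, then so does a symmetric truthful Pareto optimal mechanism.
\end{lemma}
\begin{proof}
Average the mechanism over all renamings of the agents and all renamings of the objects that preserve numbers of seats. Each renamed mechanism is truthful and Pareto optimal. It also dominates RSDM, because the functions $f_i$ commute with renaming. Averaging preserves all three properties.
\end{proof}

Finally, we record the inequality that makes pairwise exchanges truthful. Here $\ind{\cdot}$ denotes an indicator.

\begin{observation}\label{obs:pair}
For a strict list $L(i)$, distinct objects $c,d$ and any $S\subseteq O$,
\[
\ind{d\succ_i c}\,\big(\ind{d\in S}-\ind{c\in S}\big)\ \le\ \ind{d\in S,\ c\notin S},
\]
with equality if $S$ is a top set of $L(i)$.
\end{observation}
\begin{proof}
The left-hand side is positive only if $d\in S$ and $c\notin S$, which gives the inequality. Let $S$ be a top set. If $d\in S$ and $c\notin S$, then $d\succ_i c$ and both sides equal $1$. If $c\in S$ and $d\notin S$, then $c\succ_i d$ and both sides equal $0$. In the other cases both sides are $0$.
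\end{proof}

\section{First truthful improvement: the last-seat swap}\label{sec:lss}
\subsection{Introduction}
In this section $n>Q$. Under RSDM, the agent in position $Q$ receives whichever seat is left, and the agent in position $Q+1$ receives nothing. Neither makes a choice. Which seat is left depends on the lottery, so these two agents can usefully trade across lottery outcomes. Our mechanism finds such trades by drawing the lottery a second time.

\subsection{Mechanism LSS}
The mechanism is given in Algorithm~\ref{alg:lss}. Both runs are well defined because $n-2\ge Q-1$. The second run allocates nothing and serves only to name the object $d$.

\begin{algorithm}[ht]
\caption{Last-Seat Swap (LSS)}\label{alg:lss}
\KwIn{Agents $N$; objects $O$ with $Q<n$ seats; strict profile $L$}
\KwOut{A matching}
Draw an ordered pair $(i,j)$ of distinct agents uniformly at random\;
Draw independent uniformly random orders $\sigma$ and $\tau$ of $N\setminus\{i,j\}$\;
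Let the first $Q-1$ agents of $\sigma$ choose in turn, and let $c$ be the object whose seat remains\;
Let $d$ be the object whose seat would remain if $\tau$ were used instead of $\sigma$\;
\eIf{$d\succ_i c$ and $c\succ_j d$}{give the remaining seat of $c$ to $j$\;}{give the remaining seat of $c$ to $i$\;}
\end{algorithm}

\subsection{Properties of LSS}
\begin{theorem}\label{thm:lss}
Let $n>Q$ and $m\ge3$. Then LSS is symmetric, Pareto optimal and truthful, and it dominates RSDM.
\end{theorem}
\begin{proof}
Symmetry is clear. Every output is an outcome of serial dictatorship, so LSS is Pareto optimal.

Consider the order formed by the first $Q-1$ agents of $\sigma$, then $i$, then $j$, then the rest of $\sigma$. It is uniformly distributed. Hence LSS would coincide with RSDM if the last seat always went to $i$.

For distinct agents $k$ and $l$, let $p_{kl}(o)$ be the probability that a seat of $o$ remains after the first $Q-1$ agents in a random order of $N\setminus\{k,l\}$ have chosen. It is symmetric in $k$ and $l$, and it depends on neither $L(k)$ nor $L(l)$. Fix an agent $k$. For each $l\ne k$ and each pair of objects $u,v$ with $v\succ_k u$ and $u\succ_l v$, the swap affects $k$ in two ways.
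\begin{itemize}
\item If $(i,j)=(k,l)$ and $(c,d)=(u,v)$, then $k$ loses $u$.
\item If $(i,j)=(l,k)$ and $(c,d)=(v,u)$, then $k$ gains $v$.
\end{itemize}
Both events have probability $w_{kl}(u,v)=p_{kl}(u)p_{kl}(v)/(n(n-1))$, and the swap affects $k$ in no other event. Writing $\phi$ for LSS, we obtain
\begin{multline*}
\phi_k(L)(S)-\RSDM_k(L)(S)\\
=\sum_{l\ne k}\ \sum_{u\succ_l v} w_{kl}(u,v)\,\ind{v\succ_k u}\big(\ind{v\in S}-\ind{u\in S}\big).
\end{multline*}
Define
\begin{equation}\label{eq:glss}
g_k(S;L(-k))=\sum_{l\ne k}\ \sum_{u\succ_l v} w_{kl}(u,v)\,\ind{v\in S,\ u\notin S}.
\end{equation}
This is non-negative and independent of $L(k)$. By Observations~\ref{obs:menu} and~\ref{obs:pair}, it satisfies the hypothesis of Lemma~\ref{lem:test}.

It remains to make \eqref{eq:glss} positive. Choose distinct objects $a,u,v$. Let the first choices of $Q-3$ agents account for all seats except one seat of each of $a,u,v$. Let the lists of two further agents $p$ and $p'$ begin with $a,u$ and with $a,v$ respectively. Since $n\ge Q+1$, there are two more agents $k$ and $l$, and we let $u\succ_l v$. If the $Q-3$ agents are followed by $p,p'$, then $u$ remains. If they are followed by $p',p$, then $v$ remains. Hence $w_{kl}(u,v)>0$ and $g_k(\{v\};L(-k))>0$.
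\end{proof}

In the example of Section~\ref{sec:intro}, each agent $k$ has two partners $l$ of the opposite type. For each of them $p_{kl}(c)=p_{kl}(d)=\frac12$. So $k$ moves probability $2\cdot\frac1{12}\cdot\frac14=\frac1{24}$ from his third choice to his second.

The improvement is not confined to special profiles. Say that $k$ \emph{strictly gains} at $L$ if one of his top sets is more likely under LSS than under RSDM.

\begin{theorem}\label{thm:generic}
Let every object have one seat, and let $n>m\ge3$. If the lists are independent and uniformly random, then every agent strictly gains with probability at least $1-3n(5/6)^{n-m+2}$.
\end{theorem}
\begin{proof}
Fix an agent $k$ and a sequence $A$ of $m-3$ other agents, and condition on the lists of all these agents. When the agents of $A$ choose in turn, three objects remain. Name them $a,u,v$ so that $v\succ_k u$.

The other $n-m+2$ agents rank these three objects independently and uniformly. Except with probability at most $3(5/6)^{n-m+2}$, they include an agent $p$ with ranking $a,u,v$, an agent $p'$ with ranking $a,v,u$, and an agent $l$ with ranking $u,a,v$. The sequences $A,p,p'$ and $A,p',p$ leave $u$ and $v$ respectively, so $w_{kl}(u,v)>0$. By \eqref{eq:glss}, agent $k$ gains on his top set that ends with $v$. A union bound over $k$ completes the proof.
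\end{proof}

\section{Balanced markets with multiple copies}\label{sec:copies}
When $n=Q$, nobody is left without a seat, so LSS is not available. However, if the last two seats belong to the same object, then the last two agents again have no choice. We replace pairs of such outcomes by outcomes in which these agents do have a choice.

\begin{theorem}\label{thm:copies}
Let $n=Q$. Suppose that distinct objects $c,d$ satisfy $q_c,q_d\ge2$ and $Q-q_c-q_d\ge2$. Then a symmetric, Pareto optimal, truthful mechanism dominates RSDM.
\end{theorem}
\begin{proof}
Set aside two seats of $c$, two seats of $d$, and two seats of objects $a_1,a_2\notin\{c,d\}$, where possibly $a_1=a_2$. Choose six agents $i,j,p_1,p_1',p_2,p_2'$. Call the other $Q-6$ agents \emph{fillers}, and associate them bijectively with the other $Q-6$ seats. The \emph{trigger} is the following condition on the profile:
\begin{itemize}
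\item each filler ranks the object of his seat first;
\item for $t=1,2$, the list of $p_t$ begins with $a_t,c$ and the list of $p_t'$ begins with $a_t,d$.
\end{itemize}

For $x=(x_1,x_2)\in\{c,d\}^2$, the \emph{winner} of pair $t$ is $p_t'$ if $x_t=c$, and is $p_t$ if $x_t=d$. The other member of the pair is its \emph{loser}. Let $\sigma_x$ list the fillers, the two winners, the two losers, then $i$, and then $j$. These are four distinct orders.

Suppose that the trigger holds. Under $\SDM_{\sigma_x}$ each filler receives his own seat, the winner of pair $t$ receives $a_t$, and its loser receives $x_t$. The seats left for $i$ and $j$ are $d,d$ under $\sigma_{cc}$, are $c,c$ under $\sigma_{dd}$, and are $c,d$ under $\sigma_{cd}$ and $\sigma_{dc}$.

The mechanism $\phi$ draws an order and runs serial dictatorship, so it is Pareto optimal. It draws the order uniformly, with one exception. If the trigger holds, $c\succ_i d$ and $d\succ_j c$, then $\sigma_{cc}$ and $\sigma_{dd}$ have probability $0$, while $\sigma_{cd}$ and $\sigma_{dc}$ have probability $2\varepsilon$ each.

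This change does not affect the fillers. The objects of $p_t$ and $p_t'$ depend only on $x_t$, and each value of $x_t$ occurs once among the two removed orders and once among the two doubled orders. So these agents are not affected either, and \eqref{eq:test} holds with $g_k=0$ for every $k\notin\{i,j\}$.

In the exceptional case, $i$ receives $d$ and $c$ in the two removed orders, and $c$ in both doubled orders. So he moves probability $\varepsilon$ from $d$ to $c$. Likewise $j$ moves probability $\varepsilon$ from $c$ to $d$. By Observations~\ref{obs:menu} and~\ref{obs:pair}, the hypothesis of Lemma~\ref{lem:test} holds with
\begin{align*}
g_i(S;L(-i))&=\varepsilon\,\ind{\text{trigger}}\,\ind{d\succ_j c}\,\ind{c\in S,\ d\notin S},\\
g_j(S;L(-j))&=\varepsilon\,\ind{\text{trigger}}\,\ind{c\succ_i d}\,\ind{d\in S,\ c\notin S}.
\end{align*}
These are sometimes positive. Lemmas~\ref{lem:test} and~\ref{lem:sym} complete the proof.
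\end{proof}

\section{Surplus objects and ties}\label{sec:ties}
In this section every object has one seat. One construction handles two settings:
\begin{itemize}
\item[(S)] lists are strict and $m>n\ge5$;
\item[(T)] ties are allowed and $m=n\ge6$.
\end{itemize}
In both, a single agent gains. In (S) his gain comes from an unallocated object. In (T) it comes from an agent who is indifferent to the change.

\subsection{The mechanism}
Choose five agents $i,p_1,p_1',p_2,p_2'$, and in setting (T) a sixth agent $s$. The remaining agents are fillers. Choose distinct objects $x_1,x_2,a_1,a_2,b_1,b_2$, and one further object for each filler. This takes $n+1$ objects in (S) and $n$ objects in (T). Let $X$ consist of $x_1$, $x_2$ and the fillers' objects, and put
\[
Y=O\setminus X,\qquad A=\{a_1,a_2\}.
\]
In (T) we have $Y=\{a_1,a_2,b_1,b_2\}$. The \emph{trigger} is the following condition, which does not involve $L(i)$:
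\begin{itemize}
\item each filler has his own object as his unique first choice;
\item for $t=1,2$, the unique first and second choices of $p_t$ are $x_t,a_t$, and those of $p_t'$ are $x_t,b_t$;
\item in (T), the first indifference class of $s$ is $Y$.
\end{itemize}
Agent $i$ is \emph{eligible} if some top set $T$ of $L(i)$ satisfies $T\cap Y=A$.

For $u=(u_1,u_2)\in\{a,b\}^2$, let $\sigma_u$ list the agents as follows:
\begin{enumerate}
\item the fillers;
\item for $t=1,2$, agent $p_t'$ if $u_t=a$, and agent $p_t$ if $u_t=b$;
\item the agents $p_t$ with $u_t=a$;
\item agent $i$;
\item the agents $p_t'$ with $u_t=b$;
\item in (T), agent $s$.
\end{enumerate}
The mechanism $\phi$ draws an order and runs serial dictatorship. It draws the order uniformly unless the trigger holds and $i$ is eligible. In that \emph{exceptional case}, $\sigma_{aa}$ and $\sigma_{bb}$ have probability $0$, while $\sigma_{ab}$ and $\sigma_{ba}$ have probability $2\varepsilon$ each. Clearly $\phi$ is Pareto optimal.

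\subsection{Properties of the mechanism}
Consider the exceptional case and the order $\sigma_u$. The agents in the first two groups take all of $X$, and each $p_t$ in the third group takes $a_t$. So the menu of $i$ is $Y\setminus\{a_t:u_t=a\}$. Since $i$ is eligible, he strictly prefers both objects of $A$ to all of $Y\setminus A$. He therefore receives the objects in the middle column below. Here $y$ is a best object of $A$ for him, $y'$ is the other object of $A$, and $z$ is a best object of $Y\setminus A$ for him.
\[
\begin{array}{c|c|c}
\text{order}&\text{object of }i&\text{object of $s$ in (T)}\\ \hline
\sigma_{bb}&y&y'\\
\sigma_{ab}&a_2&b_1\\
\sigma_{ba}&a_1&b_2\\
\sigma_{aa}&z&\text{the element of }\{b_1,b_2\}\setminus\{z\}
\end{array}
\]
Whenever the fifth group is non-empty, $i$ takes an object of $A$. So each $p_t'$ in that group receives $b_t$. In (T), agent $s$ receives the one remaining object, shown in the last column.

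\begin{lemma}\label{lem:agenti}
The hypothesis of Lemma~\ref{lem:test} holds for agent $i$ with
\[
g_i(S;L(-i))=\varepsilon\,\ind{\text{\rm trigger}}\,\ind{S\cap Y=A},
\]
and for every agent $k\notin\{i,s\}$ with $g_k=0$.
\end{lemma}
\begin{proof}
The fillers receive the same objects in all four orders, and the objects of $p_t$ and $p_t'$ depend only on $u_t$. As in the proof of Theorem~\ref{thm:copies}, these agents have the same probabilities as under RSDM at every profile.

Now consider $i$. Outside the exceptional case $\phi$ agrees with RSDM, and $g_i$ vanishes on every top set of $L(i)$. So the claim follows from Observation~\ref{obs:menu}. In the exceptional case the table gives
\begin{equation}\label{eq:changei}
\phi_i(L)(S)=\RSDM_i(L)(S)+\varepsilon\big(\ind{y'\in S}-\ind{z\in S}\big).
\end{equation}

Let $S$ be a top set. If $S$ contains $z$, then it contains $y'$. It contains $y'$ exactly when it contains $A$, and it avoids $z$ exactly when it avoids $Y\setminus A$. So the last term of \eqref{eq:changei} equals $g_i(S;L(-i))$, as required.

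For an arbitrary set $S$, that term can exceed $g_i(S;L(-i))$ only if $y'\in S$, $z\notin S$ and $S\cap Y\ne A$. The excess is then $\varepsilon$, and one of two cases occurs.

{\bf Case 1:} $y\notin S$. Under $\sigma_{bb}$ the menu of $i$ contains $y'\in S$, but he receives $y\notin S$.

{\bf Case 2:} $S$ meets $Y\setminus A$. Under $\sigma_{aa}$ the menu of $i$ meets $S$, but he receives $z\notin S$.

In both cases Observation~\ref{obs:menu} gives $\RSDM_i(L)(S)\le f_i(S;L(-i))-\varepsilon$, and \eqref{eq:test} follows.
\end{proof}

\begin{theorem}\label{thm:surplus}
Let every object have one seat, let lists be strict, and let $m>n\ge5$. Then a symmetric, Pareto optimal, truthful mechanism dominates RSDM.
\end{theorem}
\begin{proof}
In setting (S), Lemma~\ref{lem:agenti} covers every agent, and $g_i(A;L(-i))>0$ when the trigger holds. Apply Lemmas~\ref{lem:test} and~\ref{lem:sym}.
\end{proof}

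In setting (T) we must also show that $s$ gains nothing by feigning indifference.

\begin{theorem}\label{thm:ties}
Let every object have one seat, let ties be allowed, and let $m=n\ge6$. Then a symmetric, Pareto optimal, truthful mechanism dominates RSDM.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:test}, \ref{lem:sym} and~\ref{lem:agenti}, it suffices to verify the hypothesis of Lemma~\ref{lem:test} for $s$ with $g_s=0$. Only the exceptional case needs attention. There the table gives
\begin{equation}\label{eq:changes}
\phi_s(L)(S)=\RSDM_s(L)(S)+\varepsilon\big(\ind{z\in S}-\ind{y'\in S}\big).
\end{equation}
Every top set of $L(s)$ contains $Y$, and so contains both $z$ and $y'$. Hence equality holds in \eqref{eq:test} for top sets.

For an arbitrary set $S$, the last term of \eqref{eq:changes} is positive only if $z\in S$ and $y'\notin S$. Let $\sigma'$ be obtained from $\sigma_{bb}$ by moving $s$ to the front. The $\sigma_{bb}$-optimal matchings are lexicographically best for the agents other than $s$, and they all give $s$ an object of his first class. They are therefore exactly the $\sigma'$-optimal matchings, so $\SDM_{\sigma'}(L)=\SDM_{\sigma_{bb}}(L)$. Under $\sigma'$ the menu of $s$ is $O$, which meets $S$, but he receives $y'\notin S$. Observation~\ref{obs:menu} now yields \eqref{eq:test}.
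\end{proof}

\section{Limits in the balanced market with strict lists}\label{sec:limits}
From now on $m=n$, every object has one seat, and lists are strict. The results of this section apply not only to RSDM but to every truthful Pareto optimal mechanism $\psi$. Let $\phi$ be a truthful mechanism that weakly dominates $\psi$, and put
\[
D_i(L)=\phi_i(L)-\psi_i(L).
\]

\medskip\noindent
{\bf Preliminaries.}
If $S$ is a top set of two lists of agent $i$, then a truthful mechanism gives him $S$ with the same probability under both. So for top sets we may write $D_i(L)(S)=g_i(S;L(-i))\ge0$. We put $g_i(\emptyset;L(-i))=0$, and we omit $L$ when it is clear. We use three facts.
\begin{itemize}
\item[(F1)] $g_i(O)=0$, and $\sum_iD_i(S)=0$ for every $S\subseteq O$. Indeed, $\psi$ returns only perfect matchings, and hence so does $\phi$.
\item[(F2)] If $U$ is the set of objects that $i$ prefers to $o$, then $D_i(\{o\})=g_i(U\cup\{o\})-g_i(U)$.
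\item[(F3)] If an agent $j\ne i$ ranks $z$ first, then $g_i(O\setminus\{z\})=0$. Indeed, let $i$ rank $z$ last. No Pareto optimal matching gives $z$ to $i$, since $i$ and $j$ would both gain by swapping. So $\psi$ already gives him $O\setminus\{z\}$ with probability $1$.
\end{itemize}
Call $S$ \emph{live} for $i$ at $L$ if it is a top set of $L(i)$ and $g_i(S;L(-i))>0$. By (F2), $D_i(L)\ne0$ exactly when $i$ has a live set. A live set remains live if $i$ switches to any other list of which it is a top set.

Fix an object $z$ and an order $o_1,\dots,o_{m-1}$ of the other objects, and let $P_t=\{o_1,\dots,o_t\}$. Let $\mathcal F$ be the set of the $m$ lists obtained by inserting $z$ into this order.

\begin{lemma}\label{lem:line}
Let $K\subseteq N$, and fix the lists of the agents outside $K$. Let $\mathcal P$ be the set of profiles in which, in addition, every agent of $K$ has a list in $\mathcal F$. If $D_j=0$ throughout $\mathcal P$ for every $j\notin K$, then $D=0$ throughout $\mathcal P$.
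\end{lemma}
\begin{proof}
Suppose not. Call an agent of $K$ a \emph{leader} if he ranks $z$ first, and a \emph{follower} otherwise. Among the profiles of $\mathcal P$ with $D\ne0$, let $\mathcal C$ consist of those with the most leaders.

At a profile of $\mathcal C$, no follower has a live set containing $z$. Otherwise he could move $z$ to the top, keep this set live, and increase the number of leaders. Hence every live set of a follower has the form $P_t$.

Some follower has a live set at each profile of $\mathcal C$. Otherwise only leaders have $D_j\ne0$. All leaders have the same list, so a live set $S$ of one of them would give $\sum_jD_j(S)>0$, contrary to (F1).

Let $t$ be the largest index such that $P_t$ is live for some follower $i$ at some profile of $\mathcal C$. Let $i$ move $z$ to the bottom of his list. Then $P_t$ stays live and the new profile is again in $\mathcal C$. We work at this profile.

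{\bf Case 1:} $t=m-1$. Then $D_i(\{z\})=-g_i(O\setminus\{z\})<0$. By (F1), some other agent $j\in K$ has $D_j(\{z\})>0$. By (F2) he has a live set containing $z$, so he is a leader. This contradicts (F3).

{\bf Case 2:} $t<m-1$. Let $B=P_t\cup\{z\}$. If $B$ is a top set of an agent $j\in K$, then $D_j(B)\ge0$. Any other agent $j\in K$ is a follower who places $z$ immediately after some $o_r$ with $r>t$. For him,
\[
D_j(B)=g_j(P_t)+g_j(P_r\cup\{z\})-g_j(P_r)=g_j(P_t)\ \ge\ 0.
\]
Here $P_r\cup\{z\}$ is not live because it contains $z$, and $P_r$ is not live by the choice of $t$. Agent $i$ is of this second kind, and $g_i(P_t)>0$. So $\sum_jD_j(B)>0$, contrary to (F1).
\end{proof}

Taking $K=N$ gives our first impossibility result.

\begin{theorem}\label{thm:oneobject}
Let $m=n$, with strict lists and one seat per object. Let $\psi$ be truthful and Pareto optimal, and let a truthful mechanism $\phi$ weakly dominate $\psi$. Then $\phi$ and $\psi$ give every agent the same probabilities at each profile whose lists become identical when one object is deleted.
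\end{theorem}

This applies to the example of Section~\ref{sec:intro} with a common last object added, since those lists differ only in the position of $d$.

Each mechanism in Sections~\ref{sec:lss}--\ref{sec:ties} adds to RSDM a sum of improvements, each of which changes the probabilities of at most two agents. The next theorem shows that no improvement of this kind exists in the present setting.

\begin{theorem}\label{thm:twoagents}
Under the assumptions of Theorem~\ref{thm:oneobject}, fix two agents $i,j$ and the lists of all other agents. Suppose that $D_k=0$ for every $k\notin\{i,j\}$, whatever $i$ and $j$ report. Then also $D_i=D_j=0$, whatever $i$ and $j$ report.
\end{theorem}
\begin{proof}
Suppose not. Among the pairs of lists with $D\ne0$, choose $L(i),L(j)$ that disagree on the fewest pairs of objects. By (F1), $D_j=-D_i\ne0$. The two lists are different, since otherwise a live set $S$ would give $D_i(S)+D_j(S)>0$.

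Let $S$ be live for $i$. If $i$ reorders $S$ and $O\setminus S$ according to $L(j)$, then $S$ stays live and no new disagreement arises. By minimality, the two lists already agree within $S$ and within $O\setminus S$.

Suppose that $i$ had two live sets $S\subsetneq S'$. Any two consecutive objects of $L(i)$ lie together in $S'$ or together in $O\setminus S$, so the two lists would be equal. Hence $S$ is the only live set of $i$. By (F2), $D_i$ moves some positive probability from $v$ to $u$, where $u$ is the last object of $S$ in $L(i)$ and $v$ is the object that follows it.

The same argument shows that $D_j$ moves probability from some object to the one immediately before it in $L(j)$. Since $D_j=-D_i$, object $v$ immediately precedes $u$ in $L(j)$. The lists agree within $S$ and within $O\setminus S$. So in $L(j)$ the rest of $S$ precedes $v$, and the rest of $O\setminus S$ follows $u$. Thus $L(j)$ is $L(i)$ with $u$ and $v$ interchanged. Lemma~\ref{lem:line}, with $K=\{i,j\}$ and $z=u$, now gives $D=0$ at this profile, a contradiction.
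\end{proof}

\section{Conclusion}\label{sec:conc}
The inefficiency of RSDM is not entirely forced by truthfulness, even when every object is acceptable and nothing is wasted. Excess demand, a surplus of objects, two duplicated objects, or the possibility of ties each allows an improvement that is truthful, symmetric and Pareto optimal.

The main open case is that of strict lists with equally many agents and objects and one copy of each. We conjecture that in this case no truthful Pareto optimal mechanism is dominated by another truthful mechanism. Section~\ref{sec:limits} is only a partial step towards this. Balanced markets in which exactly one object has several copies are also open.

Our gains are small. LSS reallocates at most one seat in any run, and the other mechanisms shift probabilities of order $1/n!$. It would be interesting to know how large a truthful improvement can be, and whether it can be made universally truthful in the sense of \cite{KMRZ}.

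\begin{thebibliography}{99}
\bibitem{APR09} A.~Abdulkadiro\u{g}lu, P.~A. Pathak and A.~E. Roth. Strategy-proofness versus efficiency in matching with indifferences: redesigning the NYC high school match. \emph{American Economic Review}, 99(5):1954--1978, 2009.
\bibitem{AS98} A.~Abdulkadiro\u{g}lu and T.~S\"onmez. Random serial dictatorship and the core from random endowments in house allocation problems. \emph{Econometrica}, 66(3):689--701, 1998.
\bibitem{BE25} C.~Basteck and L.~Ehlers. On (constrained) efficiency of strategy-proof random assignment. \emph{Econometrica}, 93(2):569--595, 2025.
\bibitem{BE26} C.~Basteck and L.~Ehlers. Strategy-proof and minimally wasteful random assignment. arXiv:2608.27261, 2026.
\bibitem{BH26} M.~Ben Zaquen and R.~Holzman. The domain of RSD characterization by efficiency, symmetry, and strategy-proofness. arXiv:2602.01224, 2026.
\bibitem{BM01} A.~Bogomolnaia and H.~Moulin. A new solution to the random assignment problem. \emph{Journal of Economic Theory}, 100(2):295--328, 2001.
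\bibitem{BM02} A.~Bogomolnaia and H.~Moulin. A simple random assignment problem with a unique solution. \emph{Economic Theory}, 19(3):623--636, 2002.
\bibitem{CM01} H.~Cr\`es and H.~Moulin. Scheduling with opting out: improving upon random priority. \emph{Operations Research}, 49(4):565--577, 2001.
\bibitem{Erd14} A.~Erdil. Strategy-proof stochastic assignment. \emph{Journal of Economic Theory}, 151:146--162, 2014.
\bibitem{KK19} O.~Kesten and M.~Kurino. Strategy-proof improvements upon deferred acceptance: a maximal domain for possibility. \emph{Games and Economic Behavior}, 117:120--143, 2019.
\bibitem{KMRZ} P.~Krysta, D.~Manlove, B.~Rastegari and J.~Zhang. Size versus truthfulness in the House Allocation problem. \emph{Algorithmica}, 81:3422--3463, 2019. Preliminary version in EC 2014.
\bibitem{SP20} P.~Shende and M.~Purohit. Strategy-proof and envy-free mechanisms for house allocation. arXiv:2010.16384, 2020.
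\bibitem{Sve94} L.-G. Svensson. Queue allocation of indivisible goods. \emph{Social Choice and Welfare}, 11(4):323--330, 1994.
\bibitem{Zho90} L.~Zhou. On a conjecture by Gale about one-sided matching problems. \emph{Journal of Economic Theory}, 52(1):123--135, 1990.
\end{thebibliography}
\end{document}
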